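\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ass}[prop]{Assumption}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Ca}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Pj}{{\mathcal P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\gradu}{{\mathbf z}}
\newcommand{\ra}{\partial}
\newcommand{\ten}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\dirac}{\partial\!\!\!/}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ker}{Ker}

\title[A short proof of the product formula]{A short proof of the product formula for Atiyah-Patodi-Singer classes and higher signatures}
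\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wahl showed that Atiyah-Patodi-Singer index classes over $C^*$-algebras and higher signature classes are multiplicative under Cartesian product with a closed manifold. We give a short proof of both formulas in all dimensions. It exhibits the boundary value problem as a norm resolvent limit of operators on the manifold with cylindrical end, and the signature class as the index of a Witten deformation.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ and $N$ be compact oriented manifolds, with $N$ closed. The K\"unneth theorem gives $\sign(M\times N)=\sign(M)\sign(N)$, whether or not $M$ has a boundary. Wahl \cite{wa} lifted this identity to $K$-theory. For flat hermitian bundles $\F_M,\F_N$ over unital $C^*$-algebras $\A,\B$, the signature classes satisfy
$$\kappa\;\sigma(M,\F_M)\ten\sigma(N,\F_N)=\sigma(M\times N,\F_M\boxtimes\F_N)\in K_*(\A\ten\B)$$
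whenever they are defined. Here $\kappa=2$ if both dimensions are odd and $\kappa=1$ otherwise, and the class of an odd-dimensional manifold with boundary involves a Lagrangian. The general statement \cite[Theorem 7.1]{wa} also allows a change of coefficients $\A\ten\B\to\Ca$. It rests on a product formula for Atiyah-Patodi-Singer classes \cite[Theorem 2.2 and \S 4]{wa}. We give a new proof of both results (Theorems \ref{prod} and \ref{main}). No result of \cite{wa} is used.

The signature classes in question are those of Leichtnam and Piazza \cite{lp1,lp2}. They are defined by a symmetric version of the boundary conditions of Melrose and Piazza \cite{mp}, under a gap condition that goes back to Lott \cite{lo}. The only earlier proof of their product formula known to us is Wahl's. It compares boundary value problems with operators on cylindrical ends by adapting Bunke's relative index theorem \cite{bu}. It then develops separate theories of symmetric boundary conditions in even and odd dimensions, and follows these conditions through the boundary identifications in each of four cases. Related product formulas for secondary invariants can be found in \cite{ze,lw}, and boundary conditions and cylindrical ends for abstract $KK$-bordisms are treated in \cite{dgm}.

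Two observations shorten the argument. The first concerns the operator $T$ on the manifold with cylindrical end. If $r_s$ is the function equal to $1$ on $M$ and to $s$ on the end, then
$$r_s(T+ir_s^2)^{-1}r_s\ ,\qquad s\in[0,1]\ ,$$
is a norm continuous path from the resolvent of the boundary value problem to the resolvent of $T$. This replaces the relative index theorem, and it proves along the way that the boundary value problem is regular and selfadjoint.

The second observation is that in every dimension the signature class is obtained by replacing $d$ on the end by the Witten deformation $e^{-x\alpha}de^{x\alpha}$ (cf.\ \cite{wi}). Here $x$ is the coordinate along the end and $\alpha$ is the involution of Leichtnam and Piazza. The deformed operator has the same symmetries as $d+d^*$, so the algebra of the closed case applies to it unchanged. Moreover, two commuting choices of $\alpha$ are compared by a straight line of boundary perturbations.

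The idea of admitting more general involutions, and of comparing the one induced from $M$ with the standard one of $M\times N$, is Wahl's. Lemma \ref{algebra} is an abstract form of the known calculation for closed manifolds \cite{rw,wa}. The extension of sections to the cylinder in the proof of Proposition \ref{cyl} is that of Atiyah, Patodi and Singer \cite{aps}.

\subsection*{Conventions}
Tensor products of $C^*$-algebras are minimal. Tensor products of operators are ungraded, and we often omit factors $1$. Hilbert modules are countably generated, bounded operators are adjointable, and involutions are selfadjoint. \emph{Invertible} means having a bounded inverse. A bounded operator that commutes or anticommutes with an unbounded one is understood to preserve its domain. Manifolds are oriented and Riemannian, and all structures are of product type near the boundary.

\section{Product formula for Atiyah-Patodi-Singer classes}

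\subsection{Fredholm operators and their products}

In this subsection an \emph{operator} is a regular selfadjoint operator on a Hilbert module. It is required to be odd if the module is graded. We recall some standard facts.

An operator $T$ is \emph{Fredholm} if there is $\ve>0$ such that $g(T)$ is compact for all $g\in C_c(-\ve,\ve)$. By functional calculus modulo compact operators, this is equivalent to $\|e^{-T^2}\|_{ess}<1$, and also to invertibility of $T(T+i)^{-1}$ modulo compact operators. In particular, $T$ is Fredholm if $T+b$ is invertible for some bounded $b$ with $b(T+i)^{-1}$ compact.

A Fredholm operator on a Hilbert $\A$-module has a class $[T]$, which lies in $K_0(\A)$ in the graded case and in $K_1(\A)$ in the ungraded case. It is the Kasparov class of $h(T)$, where $h$ is odd, continuous and nondecreasing with $h^2-1\in C_c(-\ve,\ve)$. It is natural with respect to $*$-homomorphisms, and it is the usual Baaj-Julg class if $T$ has compact resolvent. See \cite[\S 2]{wasf} or \cite[\S 2]{vdd}.

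Let $T_1,T_2$ be operators on $H_1,H_2$, and write $\gradu_j$ for the gradings that are present. Define $T_1\times T_2$ as the closure of
\begin{equation}\label{times}
\begin{array}{ll}
T_1\ten 1+\gradu_1\ten T_2 & \text{if $H_1$ is graded,}\\
T_1\ten\gradu_2+1\ten T_2 & \text{if only $H_2$ is graded,}\\
\rho_1T_1+\rho_2T_2 & \text{if neither is graded.}
\end{array}
\end{equation}
If both modules are graded, $H_1\ten H_2$ is graded by $\gradu_1\gradu_2$. If exactly one is, it is ungraded. In the last line $\rho_1,\rho_2$ are anticommuting involutions on $\C^2$, and the module is $\C^2\ten H_1\ten H_2$, graded by $-i\rho_1\rho_2$. All such pairs $\rho_1,\rho_2$ are unitarily equivalent. The product is again an operator, and
\begin{equation}\label{gauss}
e^{-(T_1\times T_2)^2}=e^{-T_1^2}\ten e^{-T_2^2}\ .
\end{equation}
In particular it is invertible if $T_1$ is. If $T_1$ and $T_2$ have compact resolvent, then
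\begin{equation}\label{bj}
[T_1]\ten[T_2]=[T_1\times T_2]\ .
\end{equation}
For graded modules this is the theorem of Baaj and Julg \cite{bj}, \cite[\S 18.9]{bl}. The other cases follow on replacing an ungraded $T$ by $\eta T$, where $\eta$ is the odd involution generating the Clifford algebra $C_1$. If one factor is graded, conjugate by the unitary that is $1$ on its even part and $\eta$ on its odd part. If neither is, use $C_1\hat\ten C_1\cong M_2(\C)$. Our sign conventions are those of \cite{wa}.

\begin{lem}\label{hom}
Let $H_0$ be a (graded) orthogonal summand of $H$. Let $T_0$ be a Fredholm operator on $H_0$, and let $T_s$, $0<s\le1$, be Fredholm operators on $H$. Suppose that $R_s=(T_s+i)^{-1}$ is norm continuous on $[0,1]$, where $R_0$ is extended by zero. Then $[T_0]=[T_1]$. If $D$ is an operator with compact resolvent, then the $T_s\times D$ are Fredholm and $[T_0\times D]=[T_1\times D]$.
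\end{lem}

\begin{proof}
The family $R_s$ defines a bounded operator $\mathbf R$ on the Hilbert $C([0,1],\A)$-module $\{u\in C([0,1],H)\mid u(0)\in H_0\}$, and $1-2i\mathbf R$ is unitary. The range of $\mathbf R$ is dense in every fibre, hence dense by a partition of unity. By the Cayley transform \cite[Ch.~10]{la}, $\mathbf R=(\mathbf T+i)^{-1}$ for an operator $\mathbf T$ with fibres $T_s$.

For $g\in C_0(\R)$ the family $g(T_s)$ is norm continuous. Thus $\|e^{-T_s^2}\|_{ess}$ is continuous in $s$, and so is bounded away from $1$. Hence there is one $\ve$ such that, for every $g\in C_c(-\ve,\ve)$, the $g(T_s)$ form a norm continuous family of compact operators, supported on $H_0$ at $s=0$. Such a family is compact. So $\mathbf T$ is Fredholm.

Write $e^{-\mathbf T^2}=k+b$ with $k$ compact and $\|b\|<1$. Then $k\ten e^{-D^2}$ is compact and $\|b\ten e^{-D^2}\|<1$, so $\mathbf T\times D$ is Fredholm by \eqref{gauss}. Now evaluate $[\mathbf T]$ and $[\mathbf T\times D]$ at $0$ and $1$.
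\end{proof}

\subsection{Boundary conditions}

Let $M$ be compact with boundary $Y$. Let $\E$ be a Dirac bundle on $M$ whose fibres are finitely generated projective Hilbert $\A$-modules. It is graded if $\dim M$ is even and ungraded otherwise. Attach $Z=[0,\infty)\times Y$ to obtain $M_{cyl}$. Let $x$ be the first coordinate on $Z$, extended to a collar in $M$, where it is $\le0$. We write $1_M,1_Z$ for the characteristic functions.

From elliptic theory we use the following. On a closed manifold and on $M_{cyl}$, the Dirac operator $\dirac$ is regular and selfadjoint with domain the Sobolev module $H^1$, and its resolvent becomes compact after multiplication by a bounded function of compact support \cite{mf,hps,eb}.

Put $K=L^2(Y,\E|_Y)$ and $\gamma=c(dx)$, so that $\gamma^*=\gamma^{-1}=-\gamma$. On the collar and on $Z$ we have $\dirac=\gamma(\ra_x-B_0)$. The operator $B_0$ is regular and selfadjoint on $K$ with domain $H^1(Y)$, and it anticommutes with $\gamma$.

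\begin{ddd}
A \emph{trivializing operator} is a bounded selfadjoint operator $A$ on $K$, even if $\E$ is graded, such that $A\gamma=-\gamma A$ and $B=B_0+A$ is invertible. Put $P=1_{>0}(B)$. We denote by $\D_M(A)$ the operator $\dirac$ with domain
$$\{f\in H^1(M,\E)\mid Pf(0)=0\}\ ,$$
where $f(0)=f|_Y$. We also put $\D^{cyl}_M(A)=\dirac-1_Z\gamma A$ on $L^2(M_{cyl},\E)$.
\end{ddd}

In the graded case $\gamma$ exchanges $K^+$ and $K^-$. So $A$ is determined by its restriction $A^+$ to $K^+$, which is what is called the trivializing operator in \cite{wa}. See \S\ref{core} concerning the domain. As a bounded selfadjoint perturbation of $\dirac$, the operator $\D^{cyl}_M(A)$ is regular and selfadjoint on $H^1(M_{cyl})$.

The equality of the two index classes below is known \cite{llp,lp2,wa}. The homotopy that proves it here also carries products along.

\begin{prop}\label{cyl}
The operator $\D_M(A)$ is regular and selfadjoint with compact resolvent, and $\D^{cyl}_M(A)$ is Fredholm. For every operator $D$ with compact resolvent,
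$$[\D_M(A)]=[\D_M^{cyl}(A)]\ ,\qquad[\D_M(A)\times D]=[\D_M^{cyl}(A)\times D]\ .$$
\end{prop}

\begin{proof}
Put $T=\D^{cyl}_M(A)$ and $r_s=1_M+s1_Z$ for $s\in[0,1]$. Let $\chi$ be a smooth function of $x$ that equals $1$ on $Z$ and is supported in the union of $Z$ and the collar.

\emph{Step 1: $T\pm ir_s^2$ is invertible for all $s\in[0,1]$.} For $u\in H^1(\R\times Y)$, integration by parts gives
$$\langle(\ra_x-B)u,(\ra_x-B)u\rangle=\langle\ra_xu,\ra_xu\rangle+\langle Bu,Bu\rangle\ .$$
Hence $\|u\|\le\|B^{-1}\|\,\|(\ra_x-B)u\|$. Apply this to $u=\chi f$ with $f\in H^1(M_{cyl})$. Since $\gamma(\ra_x-B)u=\chi Tf+\gamma(\chi'-\chi A)1_Mf$, we get
$$\|f\|\le C\bigl(\|Tf\|+\|1_Mf\|\bigr)\ .$$
Let $g=(T\pm ir_s^2)f$. The imaginary part of $\langle f,g\rangle$ is $\pm\langle r_sf,r_sf\rangle$, so $\|r_sf\|^2\le\|f\|\|g\|$. Therefore
$$\|f\|\le C\bigl(\|g\|+2\|r_sf\|\bigr)\le C\|g\|+\tfrac12\|f\|+2C^2\|g\|\ .$$
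Thus $T\pm ir_s^2$ is bounded below uniformly in $s$. It is invertible for $s=1$, hence for all $s$ by the Neumann series. Consequently
$$R_s^\pm=r_s(T\pm ir_s^2)^{-1}r_s$$
is norm continuous in $s$, and $(R_s^+)^*=R_s^-$. Since $1_M(T+i)^{-1}$ is compact, the resolvent identity shows that $1_MR_s^\pm$ is compact.

\emph{Step 2: $R_0^\pm$ inverts $\D_M(A)\pm i$.} We claim that $\dom\D_M(A)$ consists exactly of the restrictions to $M$ of those $f\in H^1(M_{cyl})$ with $\ra_xf=Bf$ on $Z$. For such an $f$, integration over $Z$ gives
$$-\langle Pf(0),Pf(0)\rangle=2\langle Pf,BPf\rangle_{L^2(Z)}\ge0\ ,$$
so $Pf(0)=0$.

Conversely, let $f\in H^1(M)$, $v=f(0)$ and $u=\chi f$. For smooth $f$ we have
$$\langle v,|B|v\rangle=\langle\ra_xu,|B|u\rangle_{L^2(M)}+\langle|B|u,\ra_xu\rangle_{L^2(M)}\ .$$
By density, $v\in\dom|B|^{1/2}$ for every $f\in H^1(M)$. The section $w=e^{-x|B|}v$ then lies in $H^1(Z)$, because $\ra_xw=-|B|w$ and
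$$\langle|B|w,|B|w\rangle_{L^2(Z)}=\tfrac12\langle|B|^{1/2}v,|B|^{1/2}v\rangle\ .$$
If $Pv=0$, then $\ra_xw=Bw$, and $w$ is the required extension of $f$.

For $g\in L^2(M)$, the equation $(T\pm i1_M)f=g$ says that $\ra_xf=Bf$ on $Z$ and $(\dirac\pm i)f=g$ on $M$. By the claim, $R_0^\pm$ is a two-sided inverse of $\D_M(A)\pm i$ on $L^2(M)$. These inverses are compact and adjoint to each other. Hence $T_0=\D_M(A)$ is regular and selfadjoint with compact resolvent \cite[Lemma 9.8]{la}. In the graded case it is odd, since $P$ is even.

\emph{Step 3: the homotopy.} For $s>0$ the regular selfadjoint operator $T_s=r_s^{-1}Tr_s^{-1}$ has resolvents $R_s^\pm$. It is Fredholm, because $T_s+i1_M=r_s^{-1}(T+i1_M)r_s^{-1}$ is invertible and $1_MR_s^+$ is compact. As $T_1=T$, Lemma \ref{hom} with $H_0=L^2(M)$ finishes the proof.
\end{proof}

By the proposition, $[\D_M(A)]$ inherits two properties from $[\D^{cyl}_M(A)]$. It is natural under unital homomorphisms of the coefficient algebra. It is also constant along norm continuous paths of trivializing operators, by Lemma \ref{hom} with $H_0=H$.

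\subsection{Cartesian products}

Let $\D_N$ be the Dirac operator of a Dirac $\B$-bundle on a closed manifold $N$. Give $M\times N$ the product Dirac bundle, whose Dirac operator is formed from $\dirac$ and $\D_N$ by \eqref{times}. Put $\hat A=A\ten1$.

This is the operator $\hat A$ of \cite{wa}. Indeed, for even-dimensional $M$ the identification of $K^-$ with $K^+$ by $i\gamma$ turns $A$ into $A^+\oplus(-A^+)$. If $N$ is even-dimensional too, the restriction of $\hat A$ to the even part is therefore $A^+\ten\gradu_N$.

\begin{theorem}\label{prod}
For all dimensions of $M$ and $N$, the operator $\hat A$ is trivializing and
$$[\D_M(A)]\ten[\D_N]=[\D_{M\times N}(\hat A)]\ .$$
\end{theorem}

\begin{proof}
In \eqref{times} the first operator enters as $T_1\ten\rho$, where $\rho$ is $1$, $\gradu_2$ or $\rho_1$. So Clifford multiplication by $dx$ on the product is $\gamma\ten\rho$. It anticommutes with $\hat A$, and $(\gamma\ten\rho)\hat A=\gamma A\ten\rho$. If the product is graded, $\hat A$ is even. Writing $\hat B_0$ for the boundary operator of the product, we obtain
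$$-(\gamma\ten\rho)(\hat B_0+\hat A)=(-\gamma B)\times\D_N\ ,\qquad\D^{cyl}_{M\times N}(\hat A)=\D^{cyl}_M(A)\times\D_N\ .$$
In each equation both sides are selfadjoint and agree on a core of the right hand side. The first equation shows that $\hat B_0+\hat A$ is invertible. By \eqref{bj}, the second equation, and Proposition \ref{cyl} for $M$ and for $M\times N$,
\begin{align*}
[\D_M(A)]\ten[\D_N]&=[\D_M(A)\times\D_N]=[\D^{cyl}_M(A)\times\D_N]\\
&=[\D^{cyl}_{M\times N}(\hat A)]=[\D_{M\times N}(\hat A)]\ .\qedhere
\end{align*}
\end{proof}

\section{Product formula for signature classes}

\subsection{The signature operator of a product}

Let $X$ be an $n$-dimensional manifold with a flat hermitian bundle. On twisted $L^2$-forms consider $D_X=d+d^*$, the parity operator $\Gamma_X$, and the chirality involution
$$\tau_X=i^{\lceil n/2\rceil}c(e^1)\cdots c(e^n)\ ,\qquad c(v)=v\wedge{}-\iota(v)\ ,$$
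where $e^1,\dots,e^n$ is an oriented orthonormal coframe \cite[\S\S 3.2, 3.6]{bgv}. They satisfy
\begin{equation}\label{rel}
\Gamma D=-D\Gamma\ ,\qquad\tau\Gamma=(-1)^n\Gamma\tau\ ,\qquad\tau D=-(-1)^nD\tau\ .
\end{equation}

Suppose that a regular selfadjoint operator $D$ and involutions $\Gamma,\tau$ on a Hilbert module $H$ satisfy \eqref{rel}. Let $H^\pm$ be the eigenspaces of $\tau$. For even $n$ let $D^{sign}$ be $D$ with the grading $\tau$. For odd $n$ let it be the ungraded operator $D|_{H^+}$. In the geometric case this is the signature operator. For closed $N$ one puts $\sigma(N,\F_N)=[D_N^{sign}]$.

The \emph{product} of two such triples, of dimensions $n_1$ and $n_2$, is given by
\begin{equation}\label{prodtriple}
D=D_1\ten1+\Gamma_1\ten D_2\ ,\qquad\Gamma=\Gamma_1\ten\Gamma_2\ ,\qquad\tau=\zeta\,\tau_1\Gamma_1^{n_2}\ten\tau_2\ .
\end{equation}
Here $(\zeta,\kappa)=(-i,2)$ if $n_1$ and $n_2$ are both odd, and $(\zeta,\kappa)=(1,1)$ otherwise. The triple of a Cartesian product $X_1\times X_2$ has this form, since a covector $w$ of $X_2$ acts as $\Gamma_1\ten c(w)$.

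\begin{lem}\label{algebra}
The operator $D^{sign}$ of the product triple is unitarily equivalent to the direct sum of $\kappa$ copies of $D_1^{sign}\times D_2^{sign}$.
\end{lem}

\begin{proof}
Let $n_1$ be even. The involution $\theta=\tau_1\Gamma_1$ commutes with $D_1$, $\Gamma_1$ and $\tau_1$. Let $U$ be $1$ where $\theta=1$ and $\Gamma_2$ where $\theta=-1$. Then $UD_2U=\theta D_2$ and $U\tau_2U=\theta^{n_2}\tau_2$, so
$$UDU=D_1+\tau_1D_2\ ,\qquad U\tau U=\tau_1^{1+n_2}\tau_2\ .$$
For either parity of $n_2$ this gives the first line of \eqref{times}.

Let $n_1$ be odd. Identify $\C^2\ten H_1^+$ with $H_1$ by $(u,v)\mapsto u+\Gamma_1v$. Then $\tau_1$ and $\Gamma_1$ are anticommuting involutions on $\C^2$, and
$$D=\tau_1D_1^{sign}+\Gamma_1D_2\ .$$
If $n_2$ is even, $\tau=1$ means $\tau_1=\tau_2$. This eigenspace is a copy of $H_1^+\ten H_2$, on which $D$ becomes $D_1^{sign}\ten\tau_2+1\ten D_2$. This is the second line of \eqref{times}.

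If $n_2$ is odd, then $\tau_2$ commutes with $D$ and $\tau$. Where $\tau_2=1$ we have $\tau=-i\tau_1\Gamma_1$, and we obtain the third line of \eqref{times}. The unitary $\tau_1\Gamma_2$ commutes with $D$ and $\tau$ and exchanges the two eigenspaces of $\tau_2$.
\end{proof}

\subsection{Polarizations}

Let $\F_M$ be a flat hermitian $\A$-bundle on $M$. Write $\Omega^*(Y)$ and $\Omega^*_{(2)}(Y)$ for the smooth and the $L^2$-forms on $Y$ twisted by $\F_M$.

\begin{ddd}
A \emph{polarization} is a bounded selfadjoint operator $\alpha$ on $\Omega^*_{(2)}(Y)$ that preserves the degree, commutes with $D_Y$ and anticommutes with $\tau_Y$, and for which $D_Y^2+\alpha^2$ is invertible.
\end{ddd}

Consider the module $K=\Omega^*_{(2)}(Y)\oplus dx\wedge\Omega^*_{(2)}(Y)$ of all forms of $M$ along $Y$, and let $\alpha$ act on it diagonally. On the collar $d+d^*=\gamma\ra_x+S$ with $S=D_Y\oplus(-D_Y)$, so $B_0=\gamma S$. Put $\hat\gamma=dx\wedge{}+\iota(dx)$ and $\Gamma=\Gamma_M$.

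The four operators $\gamma,\hat\gamma,\Gamma,S$ anticommute pairwise and commute with $\alpha$. Hence $B_0$, $\gamma\hat\gamma$ and $\gamma\Gamma$ are selfadjoint, anticommute with each other and with $\gamma$, and have squares $S^2$, $1$ and $1$.

Every $c(v)$ anticommutes with $\hat\gamma$ and $\Gamma$. Thus $\tau_M$ anticommutes with $\gamma\hat\gamma$ and $\gamma\Gamma$, whatever the dimension. It also anticommutes with $\alpha$, because on $K$ it is a scalar $2\times2$ matrix times $\tau_Y$. Therefore
$$A_\alpha=\gamma\hat\gamma\alpha\qquad\text{and}\qquad A'_\alpha=\gamma\Gamma\alpha$$
commute with $\tau_M$. If $\alpha$ and $\beta$ are commuting polarizations, then
\begin{equation}\label{square}
\bigl(B_0+(1-t)A_\alpha+tA'_\beta\bigr)^2=S^2+(1-t)^2\alpha^2+t^2\beta^2\ ,
\end{equation}
and the right hand side is invertible for all $t\in[0,1]$. In particular $A_\alpha$ and $A'_\alpha$ are trivializing operators for the signature operator (after restriction to $K^+=\{\tau_M=1\}$ if $\dim M$ is odd). We define
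$$\sigma_\alpha(M,\F_M)=[\D_M^{sign}(A_\alpha)]\ .$$

\begin{lem}\label{commute}
We have $\sigma_\alpha(M,\F_M)=[\D_M^{sign}(A'_\alpha)]$. Commuting polarizations have the same class.
\end{lem}

\begin{proof}
If $\alpha$ and $\beta$ commute, then by \eqref{square} the segment from $A_\alpha$ to $A'_\beta$ consists of trivializing operators. Apply this to the pairs $(\alpha,\alpha)$ and $(\beta,\alpha)$.
\end{proof}

\begin{prop}\label{prodpol}
Let $\alpha$ be a polarization for $(M,\F_M)$, and let $\F_N$ be a flat hermitian $\B$-bundle on a closed manifold $N$. Then $\alpha\ten1$ is a polarization for $(M\times N,\F_M\boxtimes\F_N)$, and
$$\kappa\;\sigma_\alpha(M,\F_M)\ten\sigma(N,\F_N)=\sigma_{\alpha\ten1}(M\times N,\F_M\boxtimes\F_N)\ .$$
\end{prop}

\begin{proof}
The first assertion follows from \eqref{prodtriple} for $Y\times N$ and from $D_{Y\times N}^2\ge D_Y^2\ten1$.

Since $-\gamma A_\alpha=\hat\gamma\alpha$, consider the operator
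$$D_\alpha=d+d^*+1_Z\hat\gamma\alpha$$
on all forms on $M_{cyl}$. It satisfies \eqref{rel} with $\Gamma_M$ and $\tau_M$, and $D_\alpha^{sign}=\D_M^{sign,cyl}(A_\alpha)$. The corresponding operator on $M_{cyl}\times N$ is
$$D_{\alpha\ten1}=D_\alpha\ten1+\Gamma_M\ten D_N\ .$$
Lemma \ref{algebra} gives $[D_{\alpha\ten1}^{sign}]=\kappa\,[D_\alpha^{sign}\times D_N^{sign}]$. Now apply Proposition \ref{cyl} to both sides, and then \eqref{bj}.
\end{proof}

\subsection{The signature class}

We recall the definition of \cite{lp2} in the form used in \cite[\S 5]{wa}. Let $\dim M$ be $2m$ or $2m+1$.

\begin{ass}\label{gap}
The range of the closure of $d\colon\Omega^{m-1}(Y)\to\Omega^m_{(2)}(Y)$ is closed.
\end{ass}

Let $V$ be the closed span of $d\Omega^{m-1}(Y)$ and $d^*\Omega^m(Y)$, together with $d\Omega^m(Y)$ and $d^*\Omega^{m+1}(Y)$ if $\dim M$ is odd. The last two spaces are the images of the first two under $\tau_Y$. By the assumption and the closed range theorem (\cite[Theorem 3.2]{la}, applied to the bounded transform of $d$), the module $V$ is complemented and $D_Y$ is invertible on it. Splitting $V^\perp$ by degree gives
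\begin{equation}\label{decomp}
\Omega^*_{(2)}(Y)=V\oplus W^<\oplus\cH\oplus W^>\ .
\end{equation}
Here $W^<$ is the part of degree $<m$. The module $\cH$ consists of the harmonic $m$-forms if $\dim M$ is odd, and is zero otherwise. The part $W^>$ comprises the remaining degrees. The operator $D_Y$ is diagonal with respect to \eqref{decomp}, while $\tau_Y$ preserves $V$ and $\cH$ and exchanges $W^<$ and $W^>$.

A \emph{Lagrangian} $L\subset\cH$ is the positive eigenspace of an involution $\lambda$ on $\cH$ that anticommutes with $\tau_Y$. We call $\lambda$ a Lagrangian involution. If $\dim M$ is even, then $L=0$, and it may be dropped from the notation. With respect to \eqref{decomp}, the operator
$$\alpha^L=0\oplus1\oplus\lambda\oplus(-1)$$
is a polarization.

For $\omega\in\Omega^*_{(2)}(Y)$ let $\xi\omega$ be $dx\wedge\omega$ if $\dim M$ is even, and the even degree part of $\omega+dx\wedge\omega$ if $\dim M$ is odd. Then $\Phi=\frac1{\sqrt2}(1+\tau_M)\xi$ is a unitary onto $K^+$. A trivializing operator $A$ for the signature operator is \emph{symmetric} if $\Phi^{-1}A\Phi$ vanishes on $V$, and anticommutes with $\alpha^L$ for even $\dim M$, resp.\ commutes with $\alpha^L$ for odd $\dim M$. The \emph{signature class} is
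$$\sigma^L(M,\F_M)=[\D^{sign}_M(A)]$$
for a symmetric $A$. The next lemma shows in particular that it is well defined.

\begin{lem}\label{symm}
Symmetric trivializing operators exist, and each of them satisfies $[\D^{sign}_M(A)]=\sigma_{\alpha^L}(M,\F_M)$.
\end{lem}

\begin{proof}
Write $\alpha=\alpha^L$. In even dimensions $A_\alpha\xi=\xi\alpha$, and in odd dimensions $\Gamma\alpha\xi=\xi\alpha$. Both $A_\alpha$ and $\Gamma\alpha$ commute with $\tau_M$. So $\Phi\alpha\Phi^{-1}$ is the restriction to $K^+$ of $A_\alpha$, resp.\ of $\Gamma\alpha$.

Put $J=A_\alpha$ in even and $J=A'_\alpha=\gamma\Gamma\alpha$ in odd dimensions. Since $A$ anticommutes with $\gamma$, it is symmetric if and only if it vanishes on $\Ker J$ and anticommutes with $J$. The other one of the two operators $A_\alpha,A'_\alpha$ has these properties, which proves existence.

For a symmetric $A$ consider $B_0+(1-t)A+tJ$. On $\Ker J$ it equals $B_0$, which is invertible there. On the complement $J^2=1$, so its square is $(B_0+(1-t)A)^2+t^2$. Hence the segment from $A$ to $J$ consists of trivializing operators, and Lemma \ref{commute} applies.
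\end{proof}

\section{The main theorem and higher signatures}

Let $\varphi\colon\A\ten\B\to\Ca$ be a unital homomorphism of $C^*$-algebras, and put $\F=(\F_M\boxtimes\F_N)\ten_\varphi\Ca$. Suppose that Assumption \ref{gap} holds for $(M,\F_M)$ and for $(M\times N,\F)$. It is not required for $\F_M\boxtimes\F_N$. Let $L$ be a Lagrangian for $(M,\F_M)$. We mark the summands of \eqref{decomp} for $(M\times N,\F)$ by a prime. Operators on forms twisted by $\F_M\boxtimes\F_N$ keep their names after applying $\ten_\varphi\Ca$.

\begin{theorem}\label{main}
The operator $\beta=\alpha^L\ten1$ restricts to a Lagrangian involution on $\cH'$. Let $L'\subset\cH'$ be any Lagrangian whose involution commutes or anticommutes with $\beta|_{\cH'}$. Then
$$\kappa\;\varphi_*\bigl(\sigma^L(M,\F_M)\ten\sigma(N,\F_N)\bigr)=\sigma^{L'}(M\times N,\F)\in K_*(\Ca)\ .$$
In particular this holds with the following choices, which are those of \cite[Theorem 7.1]{wa}:
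\begin{enumerate}
\item If $\dim M$ and $\dim N$ have the same parity, $L'=\cH'=0$.
\item If $\dim M$ is even and $\dim N$ is odd, $L'$ is the positive eigenspace of $\alpha^L\tau_Y\ten\Gamma_N\tau_N$ on $\cH'$.
\item If $\dim M$ is odd and $\dim N$ is even, $L'$ is the positive eigenspace of $\alpha^L\ten\Gamma_N$ on $\cH'$.
\end{enumerate}
\end{theorem}

\begin{proof}
The operator $\beta$ is a polarization for $(M\times N,\F)$. By Lemma \ref{symm}, Proposition \ref{prodpol} and naturality, the left hand side of the formula equals $\sigma_\beta(M\times N,\F)$. By Lemma \ref{symm} the right hand side equals $\sigma_{\alpha^{L'}}(M\times N,\F)$.

Since $\beta$ preserves the degree and commutes with $d+d^*$, it commutes with $d$ and $d^*$ on $H^1$. So it preserves $V'$. Being selfadjoint and degree preserving, it also preserves the other three summands of \eqref{decomp}. On $\cH'$ the operator $D_{Y\times N}$ vanishes, so the projection $\beta^2$ is invertible there. Thus $\beta|_{\cH'}$ is a Lagrangian involution.

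Let $\lambda'$ be the involution of $L'$. If it commutes with $\beta|_{\cH'}$, then $\alpha^{L'}$ commutes with $\beta$, because $\alpha^{L'}$ is a scalar on each of the other summands. Lemma \ref{commute} then gives the formula. If it anticommutes with $\beta|_{\cH'}$, then $\cos(t)\lambda'+\sin(t)\beta|_{\cH'}$ is a path of Lagrangian involutions. The associated trivializing operators are norm continuous in $t$, so we may replace $\lambda'$ by $\beta|_{\cH'}$ and are in the previous case.

It remains to check (2) and (3). In (2), formula \eqref{prodtriple} shows that the given operator is $-i\beta\tau_{Y\times N}\Gamma_{Y\times N}$. On $\cH'$ this is $\pm i\beta\tau_{Y\times N}$, an involution anticommuting with $\tau_{Y\times N}$ and with $\beta$. In (3), the involution $1\ten\Gamma_N$ preserves the degree and commutes with $D_{Y\times N}^2$, $\tau_{Y\times N}$ and $\beta$. Hence $\beta(1\ten\Gamma_N)$ restricts to a Lagrangian involution on $\cH'$ that commutes with $\beta$.
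\end{proof}

For higher signatures, take Galois coverings of $M$ and $N$ with groups $\pi_1$ and $\pi_2$, and let $\F_M=\Pj_M$ and $\F_N=\Pj_N$ be their Mishchenko bundles. With the canonical map $\varphi\colon C_r^*\pi_1\ten C_r^*\pi_2\to C_r^*(\pi_1\times\pi_2)$, the bundle $\F$ is the Mishchenko bundle of the product covering. Theorem \ref{main} is then the product formula for higher signature classes.

\section{Further remarks}

\subsection{The domain of the boundary value problem}\label{core}

In \cite{wa} the operator $\D_M(A)$ is described as a closure from smooth sections. If $A$ is merely bounded, $P$ need not preserve smoothness. We have therefore imposed the boundary condition on $H^1$, as is done in \cite{dgm}.

The two descriptions agree if $A$ is bounded on every Sobolev module $H^k(Y)$. In that case $\dom B^k=H^k(Y)$. Let $f\in\dom\D_M(A)$ and $v=f(0)$. The section $f-\chi e^{x|B|}v$ has zero boundary value, so it is an $H^1$-limit of smooth sections supported in the interior. The section $\chi e^{x|B|}v$ is the $H^1$-limit as $\delta\downarrow0$ of the smooth sections $\chi e^{(x-\delta)|B|}v$, which satisfy the boundary condition. This applies to smoothing operators $A$, to $A_\alpha$ and $A'_\alpha$, and to the operators $\hat A$ formed from these.

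\subsection{The gap condition on the product}

Proposition \ref{prodpol} makes no assumption on $M\times N$. If Assumption \ref{gap} holds for $(M,\F_M)$ and a Lagrangian $L$ is given, then $\sigma_{\alpha^L\ten1}(M\times N,\F_M\boxtimes\F_N)$ is defined and satisfies the product formula for every $(N,\F_N)$. The gap condition on the product serves only to define the standard signature class with which this class is compared.

\begin{thebibliography}{LLP}

\bibitem[APS]{aps} M.~F. Atiyah, V.~K. Patodi, I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry I}, Math. Proc. Cambridge Philos. Soc. 77 (1975), 43--69.

\bibitem[BJ]{bj} S. Baaj, P. Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci. Paris S\'er. I 296 (1983), 875--878.

\bibitem[BGV]{bgv} N. Berline, E. Getzler, M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

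\bibitem[Bl]{bl} B. Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., Cambridge Univ. Press, 1998.

\bibitem[Bu]{bu} U. Bunke, \emph{A $K$-theoretic relative index theorem and Callias-type Dirac operators}, Math. Ann. 303 (1995), 241--279.

\bibitem[DGM]{dgm} R.~J. Deeley, M. Goffeng, B. Mesland, \emph{Bordisms and unbounded $KK$-theory}, arXiv:2603.26450.

\bibitem[Du]{vdd} K. van den Dungen, \emph{The index of generalised Dirac-Schr\"odinger operators}, J. Spectr. Theory 9 (2019), 1459--1506.

\bibitem[Eb]{eb} J. Ebert, \emph{Elliptic regularity for Dirac operators on families of noncompact manifolds}, arXiv:1608.01699.

\bibitem[HPS]{hps} B. Hanke, D. Pape, T. Schick, \emph{Codimension two index obstructions to positive scalar curvature}, Ann. Inst. Fourier 65 (2015), 2681--2710.

\bibitem[La]{la} E.~C. Lance, \emph{Hilbert $C^*$-modules}, Cambridge Univ. Press, 1995.

\bibitem[LLP]{llp} E. Leichtnam, J. Lott, P. Piazza, \emph{On the homotopy invariance of higher signatures for manifolds with boundary}, J. Differential Geom. 54 (2000), 561--633.

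\bibitem[LP1]{lp1} E. Leichtnam, P. Piazza, \emph{A higher Atiyah-Patodi-Singer index theorem for the signature operator on Galois coverings}, Ann. Global Anal. Geom. 18 (2000), 171--189.

\bibitem[LP2]{lp2} E. Leichtnam, P. Piazza, \emph{Dirac index classes and the noncommutative spectral flow}, J. Funct. Anal. 200 (2003), 348--400.

\bibitem[LW]{lw} H. Liu, J. Wang, \emph{On localized signature and higher rho invariant of fibered manifolds}, J. Noncommut. Geom. 15 (2021), 919--949.

\bibitem[Lo]{lo} J. Lott, \emph{Higher eta-invariants}, $K$-Theory 6 (1992), 191--233.

\bibitem[MP]{mp} R.~B. Melrose, P. Piazza, \emph{Families of Dirac operators, boundaries and the $b$-calculus}, J. Differential Geom. 46 (1997), 99--180.

\bibitem[MF]{mf} A.~S. Mishchenko, A.~T. Fomenko, \emph{The index of elliptic operators over $C^*$-algebras}, Math. USSR-Izv. 15 (1980), 87--112.

\bibitem[RW]{rw} J. Rosenberg, S. Weinberger, \emph{The signature operator at 2}, Topology 45 (2006), 47--63.

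\bibitem[W1]{wasf} C. Wahl, \emph{On the noncommutative spectral flow}, J. Ramanujan Math. Soc. 22 (2007), 135--187.

\bibitem[W2]{wa} C. Wahl, \emph{Product formula for Atiyah-Patodi-Singer index classes and higher signatures}, arXiv:0811.0091.

\bibitem[Wi]{wi} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. 17 (1982), 661--692.

\bibitem[Ze]{ze} R. Zeidler, \emph{Positive scalar curvature and product formulas for secondary index invariants}, J. Topol. 9 (2016), 687--724.

\end{thebibliography}

\end{document}
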